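\documentclass[11pt]{article}

\title{Zeta functions of arbitrary contact type boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\op}{\operatorname}
\newcommand{\sgn}{\op{sgn}}
\newcommand{\Spec}{\op{Spec}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
Hutchings defined a zeta function for dynamically tame Liouville domains, and proved that exact symplectomorphisms of the interior preserve it. We remove the tameness, exactness, and Liouville hypotheses. We show that (i) the zeta function extends continuously, as a distribution, to every contact form on a closed manifold, and (ii) any symplectomorphism between the interiors of compact symplectic manifolds with contact type boundary, or just between their ends, preserves the zeta function up to an explicit shift. We find the optimal regularity of this distribution and compute it for all Hopf-invariant star-shaped domains. As an application, a generic convex domain in $\R^4$ is not symplectomorphic to a Hopf-invariant one, which answers a question of Hutchings.
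\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{A motivating question}

Let $\lambda$ be a contact form on a closed manifold $Y$ of dimension $2n-1$. Everything in this paper is $C^\infty$. For a Reeb orbit $\gamma$, we write $\A(\gamma)$ for its action (period), $d(\gamma)$ for its covering multiplicity, and $P_\gamma$ for its linearized return map. If $\gamma$ is nondegenerate, $\sgn(\gamma)$ denotes the sign of $\det(1-P_\gamma)$. When all Reeb orbits are nondegenerate, one has the {\bf zeta function\/}
\begin{equation}
\label{eqn:zeta}
\zeta(Y,\lambda)=\exp\sum_\gamma\frac{\sgn(\gamma)}{d(\gamma)}t^{\A(\gamma)},
\end{equation}
a formal series in the Novikov ring.

Hutchings \cite{h} extended this definition to boundaries of Liouville domains that are {\bf dynamically tame\/}. This means that the jumps of the Euler characteristic of filtered positive $S^1$-equivariant symplectic homology do not accumulate. His main result \cite[Thm.\ 1.16]{h} says that two dynamically tame Liouville domains have the same zeta function if there is an exact symplectomorphism between their interiors. See \cite{zz} for a recent application.

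\begin{question}
\label{q}
Does every compact symplectic manifold with contact type boundary have a zeta function, and is it determined by the symplectomorphism type of the interior?
\end{question}

There are three difficulties. First, we will see that there are domains arbitrarily close to a ball which are not dynamically tame, and whose zeta functions cannot lie in the Novikov ring. Second, a nonexact symplectomorphism can change actions, so the statement has to be modified; the possibility of such a modification is raised in \cite[Rem.\ 1.14(b)]{h}. Third, the symplectic homology used in \cite{h} is not available for a general filling. We will show that the answer to Question~\ref{q} is nonetheless yes.

\subsection{Zeta functions of arbitrary contact manifolds}

We regard $t^a$ as the Dirac mass at $a\in\R$. Multiplication of series then becomes convolution of distributions supported in $[0,\infty)$. We also keep track of homology classes. For $\lambda$ nondegenerate, define $\zeta_\Gamma(Y,\lambda)$ for $\Gamma\in H_1(Y;\Z)$ by the following identity, with coefficients in the group ring of $H_1(Y;\Z)$:
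\begin{equation}
\label{eqn:refined}
\sum_\Gamma\zeta_\Gamma(Y,\lambda)e^\Gamma=\exp\sum_\gamma\frac{\sgn(\gamma)}{d(\gamma)}t^{\A(\gamma)}e^{[\gamma]}.
\end{equation}

\begin{definition}
A distribution $\nu$ on $\R$ supported in $[0,\infty)$ has {\bf order $0+$\/} if for every $A>0$ and $\epsilon\in(0,1)$ there is a constant $C$ such that $|\langle\nu,g\rangle|\le C\|g\|_{C^\epsilon}$ for all $g\in C_c^\infty((-1,A))$. Here $\|\cdot\|_{C^\epsilon}$ is the H\"older norm.
\end{definition}

\begin{theorem}
\label{thm:existence}
(proved in \S\ref{sec:existence})
The map $\lambda\mapsto\zeta_\Gamma(Y,\lambda)$ has a unique continuous extension from the nondegenerate contact forms to all contact forms on $Y$, with the $C^\infty$ topology, taking values in distributions on $\R$. The sum $\zeta=\sum_\Gamma\zeta_\Gamma$ is locally finite, and:
\begin{description}
\item{(a)} Each $\zeta_\Gamma$ has order $0+$.
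\item{(b)} The primitive of $\zeta_\Gamma$ vanishing on $(-\infty,0)$ is a function in $L^p_{\op{loc}}$ for all $p<\infty$. Outside a closed set of measure zero, it is locally constant and integer valued.
\item{(c)} For the boundary of a dynamically tame Liouville domain, $\zeta$ agrees with the zeta function of \cite{h}.
\end{description}
\end{theorem}

Part (b) generalizes the fact that \eqref{eqn:zeta} has integer coefficients. Parts (a) and (b) are sharp, by Proposition~\ref{prop:wild} below.

\subsection{Invariance}

The {\bf symplectization\/} of $(Y,\lambda)$ is $(0,\infty)\times Y$ with the form $d(r\lambda)$, where $r$ is the first coordinate. A compact symplectic manifold $X$ has {\bf contact type boundary\/} $(Y,\lambda)$ if a collar of $\partial X$ is identified with a subset $(1-\eta,1]\times Y$ of the symplectization. We assume nothing else about $X$.

\begin{definition}
Let $(Y,\lambda)$ and $(Y',\lambda')$ be closed contact manifolds. An {\bf equivalence of ends\/} is a symplectomorphism $\phi:U\to U'$ between open sets $U\subset(0,1)\times Y$ and $U'\subset(0,1)\times Y'$ in the symplectizations, such that:
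\begin{itemize}
\item $U\supset(1-\eta,1)\times Y$ and $U'\supset(1-\eta,1)\times Y'$ for some $\eta>0$.
\item A sequence $p_j\in U$ satisfies $r(p_j)\to1$ if and only if $r'(\phi(p_j))\to1$.
\end{itemize}
\end{definition}

A symplectomorphism between the interiors of compact symplectic manifolds with contact type boundary is proper, so it restricts to an equivalence of ends. An equivalence of ends induces a homotopy equivalence $Y\to Y'$, with homotopy inverse induced by $\phi^{-1}$. We write $\phi_*$ for the resulting bijections on $H_1$ and on free homotopy classes of loops. There is also a cohomology class
\[
c=[\phi^*(r'\lambda')-r\lambda]\in H^1(Y;\R).
\]

\begin{theorem}
\label{thm:main}
(proved in \S\ref{sec:invariance})
Let $\phi$ be an equivalence of ends from $(Y,\lambda)$ to $(Y',\lambda')$. For example, $\phi$ can be any symplectomorphism between the interiors of compact symplectic manifolds with these contact type boundaries. Then for all $\Gamma\in H_1(Y;\Z)$,
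\[
\zeta_{\phi_*\Gamma}(Y',\lambda')=t^{c(\Gamma)}\,\zeta_\Gamma(Y,\lambda).
\]
In particular, $\zeta(Y',\lambda')=\zeta(Y,\lambda)$ if $c=0$.
\end{theorem}

An exact symplectomorphism between the interiors of Liouville domains has $c=0$, so \cite[Thm.\ 1.16]{h} is a special case. The example in \cite[Rem.\ 1.14(b)]{h} shows that the shift is needed. Even for Liouville domains, the theorem sees classes in the boundary, and not only their images in the filling.

\begin{remark}
Besides \cite{h}, the closest earlier result is due to Cieliebak-Floer-Hofer-Wysocki \cite{cfhw}. They showed that the interior determines the actions of the contractible Reeb orbits, assuming nondegeneracy and that $[\omega]$ and $c_1$ vanish on $\pi_2$. For arbitrary Liouville domains and exact maps, invariance of the filtered equivariant homology groups is already in \cite[\S4]{h}; what is missing there is a way to assemble their Euler characteristics into a zeta function. For boundaries not of contact type, the interior need not determine the closed characteristics \cite{c}.
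\end{remark}

\subsection{Examples}

Let $n\ge2$. For a smooth function $f:\C P^{n-1}\to\R$, define
\[
X_f=\left\{z\in\C^n\setminus\{0\}\;\big|\;\pi|z|^2\le e^{f([z])}\right\}\cup\{0\}.
\]
These are the smooth star-shaped domains that are invariant under the Hopf action. We use the standard Liouville form and write $\zeta(X_f)$ for the zeta function of the boundary. For regular values $a$ of $e^f$, let $\chi_f(a)$ be the Euler characteristic of $\{e^f\le a\}$.

\begin{proposition}
\label{prop:hopf}
(proved in \S\ref{sec:computations})
For every smooth $f$, the function $\chi_f$ is locally integrable, and
\[
\zeta(X_f)=\exp\left(\frac{d}{da}\sum_{k\ge1}\frac1k\chi_f(a/k)\right).
\]
In particular, if a smooth star-shaped toric domain $X\subset\C^n$ meets the coordinate lines in disks of areas $a_1,\ldots,a_n$, then $\zeta(X)=\prod_{i=1}^n(1-t^{a_i})^{-1}$.
\end{proposition}

For $n=2$, the toric and Morse cases are \cite[Props.\ 1.18, 1.20]{h}. The toric formula for $n>2$ confirms the expectation in \cite[Rem.\ 1.19]{h}.

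\begin{proposition}
\label{prop:wild}
(proved in \S\ref{sec:computations})
There are domains $X_f$, arbitrarily $C^\infty$-close to a ball, which are not dynamically tame. They can be chosen so that $\zeta(X_f)$ is not a measure and its primitive is not locally bounded. Moreover, Theorem~\ref{thm:existence}(a) fails if the H\"older modulus is replaced by any concave modulus of continuity $\varpi$ with $\lim_{x\to0}\varpi(x)/x^\epsilon=\infty$ for all $\epsilon>0$.
\end{proposition}

The next result answers the question in \cite[Rem.\ 1.21]{h}.

\begin{corollary}
\label{cor:generic}
(proved in \S\ref{sec:computations})
For a $C^\infty$-generic smooth star-shaped domain $X\subset\R^4$, there is no smooth $f$ such that $\op{int}(X)$ is symplectomorphic to $\op{int}(X_f)$. In particular, there are convex domains with this property arbitrarily close to a ball.
\end{corollary}

\subsection{Outline of the rest of the paper}

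Section~\ref{sec:fuller} reviews the Fuller index and relates it to a count of good orbits. Section~\ref{sec:degenerate} bounds the Fuller index of a degenerate Reeb flow and deduces Theorem~\ref{thm:existence}. Section~\ref{sec:floer} sets up equivariant Floer homology in a symplectization, in action windows so short that no filling is needed. Section~\ref{sec:invariance} uses this to prove Theorem~\ref{thm:main}. Section~\ref{sec:computations} treats the examples.

\section{The Fuller index}
\label{sec:fuller}

Let $R$ be a nowhere vanishing vector field on $Y$. The periods of its closed orbits, including multiple covers, form a closed subset $\Spec(R)\subset\R$ which is bounded below by a positive number. By Arzel\`a-Ascoli, closed orbits of bounded period of nearby vector fields are close to closed orbits of $R$. In particular, such orbits represent only finitely many free homotopy classes. For a Reeb vector field we write $\Spec(\lambda)$.

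\begin{proposition}[Fuller \cite{fuller}]
\label{prop:fuller}
For each free homotopy class $\alpha$ there is a rational number $F_R(\alpha,a)$, defined for $a\in\R\setminus\Spec(R)$, which is locally constant as a function of $(R,a)$. If all closed orbits of period less than $a$ are nondegenerate, then $F_R(\alpha,a)$ is the sum of $\sgn(\gamma)/d(\gamma)$ over those in the class $\alpha$.
\end{proposition}

We usually omit $R$ from the notation. The use of the Fuller index to define zeta functions of degenerate flows goes back to Fried \cite{fried}.

For a function $\Phi(\alpha,a)$ and a positive integer $k$, set
\[
(\Psi_k\Phi)(\alpha,a)=\sum_{\beta^k=\alpha}\Phi(\beta,a/k),
\]
so that $\Psi_k\Psi_l=\Psi_{kl}$. With $\mu$ denoting the M\"obius function, define
\begin{equation}
\label{eqn:QG}
Q=\sum_{k\ge1}\frac{\mu(k)}{k}\Psi_kF,\qquad G=\sum_{k\ge1}\Psi_kQ.
\end{equation}
These are finite sums at each $a\notin\Spec(R)$, so $Q$ and $G$ are also locally constant in $(R,a)$. By M\"obius inversion,
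\begin{equation}
\label{eqn:inversion}
F=\sum_{k\ge1}\frac1k\Psi_kQ,\qquad Q=\sum_{k\ge1}\mu(k)\Psi_kG.
\end{equation}

For a nondegenerate simple orbit $\gamma$ with nondegenerate covers, $\sgn(\gamma^d)$ equals $\sgn(\gamma)$ for $d$ odd and $\sgn(\gamma^2)$ for $d$ even. The orbit $\gamma^d$ is {\bf bad\/} if $\sgn(\gamma^d)\ne\sgn(\gamma)$, and {\bf good\/} otherwise. The following is a form of the algebra in \cite[\S5]{h}.

\begin{lemma}
\label{lem:counts}
Let $\lambda$ be nondegenerate, and consider the Reeb orbits in the class $\alpha$ with action less than $a$, each weighted by its sign. Then $Q(\alpha,a)$ counts those that are simple or are bad double covers of simple orbits, and $G(\alpha,a)$ counts those that are good.
\end{lemma}

\begin{proof}
Let $\widetilde Q$ be the first count, and let $\gamma$ be simple. The weight of $\gamma^d$ in $\sum_kk^{-1}\Psi_k\widetilde Q$ is $\sgn(\gamma)/d$ if $\gamma^d$ is good, and $(\sgn(\gamma)+2\sgn(\gamma^2))/d$ if it is bad. In both cases this is $\sgn(\gamma^d)/d$. So the sum is $F$, and $\widetilde Q=Q$. The weight of $\gamma^d$ in $\sum_k\Psi_kQ$ is then $\sgn(\gamma)$ in the good case, and $\sgn(\gamma)+\sgn(\gamma^2)=0$ in the bad case.
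\end{proof}

\section{The zeta function in the degenerate case}
\label{sec:degenerate}

We would like to define $\log\zeta$ by differentiating $F$ with respect to $a$. It is not clear that $F$ is locally integrable, so we need an estimate. Fix $A>0$ with $A\notin\Spec(\lambda)$. A {\bf gap\/} is a component $I$ of $(0,A)\setminus\Spec(\lambda)$. We write $F(\alpha,I)$ for the value of $F(\alpha,\cdot)$ on $I$.

\begin{proposition}
\label{prop:estimate}
For every $\epsilon>0$ there is a constant $C$ such that:
\begin{description}
\item{(a)} For $0<\rho\le1$, the set $\Spec(\lambda)\cap(0,A)$ can be covered by at most $C\rho^{-\epsilon}$ intervals of length $\rho$.
\item{(b)} $|F(\alpha,I)|\le C|I|^{-\epsilon}$ for every gap $I$ and every class $\alpha$.
\end{description}
If $\lambda_j\to\lambda$ in $C^\infty$, then a single $C$ works for all $\lambda_j$ with $j$ large.
\end{proposition}

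The plan is to write $F$ as the degree of a finite dimensional equivariant map, and then approximate this map by polynomials. For the relation between the Fuller index and equivariant degree, see \cite{dgjm}. Polynomial approximation is used in a similar spirit in \cite{yomdin}, and in \cite{bpppss} to bound barcodes of functions.

\subsection{Equivariant degree of polynomial maps}

Let $V=V_0\oplus\C^m$ be an oriented representation of $S^1$, where the action is trivial on $V_0$ and has weights $k_1,\ldots,k_m\in\{1,\ldots,K\}$ on $\C^m$. Let $\Omega\subset V\times\R$ be a bounded invariant open set whose closure is disjoint from $V_0\times\R$.

\begin{lemma}
\label{lem:degree}
To each continuous equivariant map $\sigma:\overline\Omega\to V$ with no zeros on $\partial\Omega$, one can assign $\deg(\sigma,\Omega)\in\Q$, invariant under homotopy through such maps, so that:
\begin{description}
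\item{(a)} If $\sigma$ is smooth with $0$ as a regular value, then each circle of zeros, with stabilizer $\Z/d$, contributes $\pm1/d$. The sign compares the preimage orientation with the direction of the action.
\item{(b)} If $\sigma$ is a polynomial of degree at most $D$, where $D\ge1$, then $|\deg(\sigma,\Omega)|\le(2KD)^{\dim V+1}$.
\end{description}
\end{lemma}

\begin{proof}
Let $W=V_0\oplus\C^m$, with all weights on $\C^m$ equal to $1$. Define $q:W\times\R\to V\times\R$ by raising the $j$th coordinate of $\C^m$ to the power $k_j$. This map is proper and equivariant, of degree $\Delta=k_1\cdots k_m$. The circle acts freely on $q^{-1}(\Omega)$. Thus $\sigma\circ q$ is a section, with compact zero set, of an oriented vector bundle of rank $\dim V$ over the oriented manifold $q^{-1}(\Omega)/S^1$ of the same dimension. Define $\deg(\sigma,\Omega)$ to be its Euler number divided by $\Delta$. This is homotopy invariant.

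(a) Let $S$ be a small $\Z/d$-invariant slice to a circle of zeros. By equivariance, $q$ is transverse to $S$, and $q:q^{-1}(S)\to S$ has degree $\Delta$. So $\sigma\circ q:q^{-1}(S)\to V$ has degree $\pm\Delta$. The relevant open subset of $q^{-1}(\Omega)/S^1$ is the quotient of $q^{-1}(S)$ by a free action of $\Z/d$. It therefore contributes $\pm\Delta/d$ to the Euler number.

(b) Perturb $\sigma\circ q$ by adding the equivariant map
\[
w\longmapsto\Big(e_0,\ \sum_ie_{1i}w_i^{k_1},\ \ldots,\ \sum_ie_{mi}w_i^{k_m}\Big),\qquad e_0\in V_0,\quad e_{ji}\in\C.
\]
For fixed $w\notin V_0$, this expression takes every value in $V$ as $e$ varies. By Sard's theorem, for generic small $e$ the perturbed section is transverse to zero. Each of its zeros gives a circle which is a connected component of a real algebraic set in $W\times\R$ defined by equations of degree at most $KD$. By \cite{milnor}, there are at most $KD(2KD-1)^{\dim V}$ such components.
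\end{proof}

\subsection{The estimate}

\begin{proof}[Proof of Proposition~\ref{prop:estimate}.]
There are four steps.

{\em Step 1.\/} We make a finite dimensional reduction, as in \cite{az}.

Embed $Y$ in $\R^N$, and let $p:U\to Y$ be a tubular neighborhood, identified with a normal disk bundle. Extend the Reeb vector field $R$ to a compactly supported vector field $v$ on $\R^N$ as follows. On $U$, take the horizontal lift of $R$ for a metric connection, minus the fiberwise radial vector field; outside $U$, use a fixed cutoff. Then $p_*v=R$, and every closed orbit of $v$ in $U$ lies in $Y$. Since the normal directions are contracted, nondegeneracy and signs of these orbits are the same for $v$ as for $R$.

Let $S^1=\R/\Z$. Let $V$ be the space of $\R^N$-valued trigonometric polynomials of degree at most $K$, where $\pi K>(A+1)\sup|Dv|$, and let $\Pi$ be the $L^2$ projection to $V$. On the kernel of $\Pi$, the operator $\partial_t^{-1}$ has $L^2$ norm less than $1/(2\pi K)$. By the contraction mapping principle, for $u\in V$ and $|T|<A+1$ there is a unique loop $x=x_{u,T}\in H^1(S^1;\R^N)$ with
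\[
\Pi x=u,\qquad(1-\Pi)(\dot x-Tv(x))=0.
\]
By the implicit function theorem it is smooth in $(u,T)$. Define
\begin{equation}
\label{eqn:sigma}
\sigma(u,T)=\dot x-Tv(x)\in V.
\end{equation}
This map is equivariant under rotation of loops. Its zeros with $T>0$ correspond to parametrized $T$-periodic solutions of $v$.

The zeros coming from Reeb orbits of action less than $A$ form a compact invariant set. This set avoids $V_0\times\R$, where $V_0$ denotes the constant loops, because $x_{u,T}=u$ for $u\in V_0$. Choose a bounded invariant neighborhood $\Omega$ of it such that $\overline\Omega\subset(V\setminus V_0)\times(0,A)$, and such that $x_{u,T}$ takes values in $U$ for $(u,T)\in\overline\Omega$. Then $\sigma$ has no other zeros in $\overline\Omega$. The free homotopy class of $p\circ x_{u,T}$ splits $\Omega$ into finitely many open sets $\Omega_\alpha$.

The same $K$ and $\Omega$ work for all vector fields sufficiently close to $R$. If $R_j\to R$ in $C^\infty$, then the corresponding maps $x_{u,T}$ and $\sigma$ converge with all derivatives in $(u,T)$, uniformly on compact sets. Consequently all constants below are uniform along a sequence $\lambda_j\to\lambda$.

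{\em Step 2.\/} We show that for $a\in(0,A)\setminus\Spec(\lambda)$,
\begin{equation}
\label{eqn:Fdeg}
F(\alpha,a)=\pm\deg(\sigma,\Omega_\alpha\cap\{T<a\}).
\end{equation}

Neither side changes under small perturbations of $R$, so we can assume that all orbits are nondegenerate. An orbit $\gamma$ gives a circle of zeros with stabilizer $\Z/d(\gamma)$. By Lemma~\ref{lem:degree}(a), we need to check that this circle is transverse, with sign $\sgn(\gamma)$ up to an overall constant.

The linearization of $\dot x-Tv(x)$ has the form
\[
(\xi,\tau)\longmapsto\dot\xi-L(t)\xi-\tau b(t),
\]
with $L=TDv(x)$ and $b=v(x)$. Consider all such Fredholm operators $H^1\times\R\to L^2$ with $L,b$ continuous and $\sup|L|\le\pi K$. We can reduce these to finite dimensions in two ways. Solving for the high Fourier modes gives a map $V\times\R\to V$. Solving the initial value problem on $[0,1]$ gives a map $\R^N\times\R\to\R^N$, sending $(\xi(0),\tau)$ to $\xi(0)-\xi(1)$. Each reduction orients the determinant line bundle of the family. The family is convex, so the two orientations differ by a constant sign.

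At $\gamma$, the first reduction is $d\sigma$. The second is
\[
(\xi_0,\tau)\longmapsto(1-\mathcal M)\xi_0-\tau v(x(0)),
\]
where $\mathcal M$ is the linearized time $T$ flow of $v$. This map is onto, and its kernel is spanned by $(v(x(0)),0)$. Up to a universal sign, the preimage orientation differs from this vector by the sign of the determinant of $1-\mathcal M$ on $\R^N/\R v(x(0))$. That sign is $\sgn(\gamma)$, which proves \eqref{eqn:Fdeg}.

{\em Step 3.\/} We show that few values of $T$ come close to being periods. For $0<\rho\le1$ let
\[
B_\rho=\{T\mid\text{there exists $(u,T)\in\overline\Omega$ with $|\sigma(u,T)|\le\rho$}\}.
\]
We claim that $B_\rho$ can be covered by $C\rho^{-\epsilon}$ intervals of length $\rho$. This implies (a), since $B_\rho$ contains $\Spec(\lambda)\cap(0,A)$.

Let $y=p\circ x_{u,T}$, and define a smooth function near $\overline\Omega$ by $S(u,T)=\int y^*\lambda$. By \eqref{eqn:sigma} we have $\dot y=TR(y)+dp(\sigma)$. Also, the derivative of $S$ is $\int d\lambda(\delta y,\dot y)\,dt$. Since $\lambda(R)=1$ and $d\lambda(R,\cdot)=0$, it follows that
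\begin{equation}
\label{eqn:nearcritical}
|S-T|+|dS|\le C|\sigma|\quad\text{on $\overline\Omega$.}
\end{equation}
We now use Yomdin's quantitative Sard theorem \cite{yomdin}. It says that for a $C^k$ function $S$ on a ball in $\R^l$ and $0<\rho\le1$, the set of values of $S$ at points where $|dS|\le\rho$ can be covered by $C\rho^{-l/k}$ intervals of length $\rho$. Here $C$ depends only on $k$, the ball, and a bound on the $C^k$ norm. We apply this with $k$ large to a constant multiple of our $S$, cut off away from $\overline\Omega$. The claim then follows from \eqref{eqn:nearcritical}.

{\em Step 4.\/} We prove (b). By Step 3, $B_\rho$ has measure at most $C\rho^{1/2}$. Given a gap $I$, let $\rho=c_0|I|^2$, where $c_0>0$ is a small constant independent of $I$. We can arrange that $\rho\le\min_{\partial\Omega}|\sigma|$ and that there exists $a\in I\setminus B_\rho$. Then $|\sigma|\ge\rho$ on the boundary of $\Omega_\alpha\cap\{T<a\}$.

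By Jackson's theorem, on a fixed invariant compact convex set containing $\Omega$, the map $\sigma$ is within $C_kD^{-k}$ of a polynomial of degree at most $D$, for every $k$ and $D$. Averaging over $S^1$ makes the polynomial equivariant, without increasing its degree or the error. So $\sigma$ is within $\rho/2$ of an equivariant polynomial of degree $D\le C\rho^{-1/k}$. By \eqref{eqn:Fdeg}, homotopy invariance, and Lemma~\ref{lem:degree}(b),
\[
|F(\alpha,I)|\le C|I|^{-2(\dim V+1)/k}.
\]
Taking $k$ large completes the proof.
\end{proof}

\subsection{Construction of the zeta function}
\label{sec:existence}

\begin{proof}[Proof of Theorem~\ref{thm:existence}.]
By Proposition~\ref{prop:estimate}(a), $\Spec(\lambda)$ has measure zero. In addition, there are at most $1+C\rho^{-\epsilon}$ gaps longer than $\rho$, because their left endpoints are more than $\rho$ apart. Summing over dyadic $\rho$ and using Proposition~\ref{prop:estimate}(b), we get for every $\epsilon>0$ that
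\begin{equation}
\label{eqn:sums}
\sum_I|F(\alpha,I)|\,|I|^\epsilon\le C_\epsilon,\qquad\int_0^AF(\alpha,a)^2\,da\le C.
\end{equation}
We can therefore define distributions
\[
\ell_\Gamma=\frac{d}{da}\sum_{[\alpha]=\Gamma}F(\alpha,a),
\]
and set
\begin{equation}
\label{eqn:def}
\sum_\Gamma\zeta_\Gamma e^\Gamma=\exp\sum_\Gamma\ell_\Gamma e^\Gamma.
\end{equation}
The $\ell_\Gamma$ vanish below the smallest action, and only finitely many of them are nonzero on $(-\infty,A)$. So on this interval, \eqref{eqn:def} is a finite sum of convolution products. For nondegenerate $\lambda$ it reduces to \eqref{eqn:refined}.

{\em Continuity.\/} If $\lambda_j\to\lambda$, then the Fuller indices converge at each $a\notin\Spec(\lambda)$, by Proposition~\ref{prop:fuller}. They are bounded in $L^2(0,A)$ by \eqref{eqn:sums}, so they converge in $L^1(0,A)$. Thus the $\ell_\Gamma$ converge. On $(-\infty,A)$, a single finite sum in \eqref{eqn:def} serves for all large $j$. Convolution of distributions supported in $[0,\infty)$ is sequentially continuous, so the $\zeta_\Gamma$ converge. Uniqueness holds because nondegenerate contact forms are dense.

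(a) For $g\in C_c^\infty((-1,A))$, the first bound in \eqref{eqn:sums} gives
\[
\Big|\int F(\alpha,a)g'(a)\,da\Big|=\Big|\sum_IF(\alpha,I)\big(g(\sup I)-g(\inf I)\big)\Big|\le C_\epsilon\|g\|_{C^\epsilon}.
\]
So $\ell_\Gamma$ has order $0+$. This property is preserved by convolution, because for $\epsilon<1/2$,
\[
\|g(x+\cdot)-g(x'+\cdot)\|_{C^\epsilon}\le C|x-x'|^\epsilon\|g\|_{C^{2\epsilon}}.
\]
Indeed, this shows that if $\nu$ has order $0+$, then $x\mapsto\langle\nu,g(x+\cdot)\rangle$ has $C^\epsilon$ norm at most $C\|g\|_{C^{2\epsilon}}$ on bounded intervals.

(b) Let $Z$ be the primitive, let $1<p<\infty$, and let $\psi\in C_c^\infty((-1,A))$. Then $\langle Z,\psi\rangle=\langle\zeta_\Gamma,g\rangle$, where $g(x)=\int_x^\infty\psi$, cut off on the negative axis. H\"older's inequality gives $\|g\|_{C^{1/p}}\le C\|\psi\|_{L^{p/(p-1)}}$. By (a) and duality, $Z\in L^p_{\op{loc}}$.

Let $\Sigma$ be the set of finite sums of actions, including $0$. It is closed. It has measure zero, since by Proposition~\ref{prop:estimate}(a) the sums of $k$ actions less than $A$ are covered by $(C\rho^{-\epsilon})^k$ intervals of length $k\rho$. Let $\lambda_j\to\lambda$ be nondegenerate. By \eqref{eqn:inversion} and Lemma~\ref{lem:counts}, the series \eqref{eqn:refined} for $\lambda_j$ is a product of factors $(1-t^{\A(\gamma)}e^{[\gamma]})^{\pm1}$. So on a compact interval disjoint from $\Sigma$, the primitive for $\lambda_j$ is a constant integer when $j$ is large. By continuity, the same is true of $Z$ on the interior of this interval.

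(c) Let $X$ be a Liouville domain with boundary $(Y,\lambda)$, and let $e^L\notin\Spec(\lambda)$. By \cite[Prop.\ 3.12, Lem.\ 6.3, Prop.\ 6.4]{h}, the Euler characteristic $\chi^L(X)$ used there is the signed count of good orbits of action at most $e^L$ for a suitable nondegenerate contact form, which can be taken arbitrarily $C^\infty$-close to $\lambda$. By Lemma~\ref{lem:counts} and local constancy,
\begin{equation}
\label{eqn:chi}
\chi^L(X)=\sum_\alpha G(\alpha,e^L).
\end{equation}
If $X$ is dynamically tame, this is almost everywhere a step function of $L$, with jumps $\Delta_L$. Then \eqref{eqn:inversion} gives
\[
\zeta=\exp\sum_L\sum_{k,l\ge1}\frac{\Delta_L\mu(l)}{k}t^{kle^L}=\prod_L\prod_{l\ge1}\big(1-t^{le^L}\big)^{-\Delta_L\mu(l)},
\]
which is \cite[Def.\ 6.12]{h}.
\end{proof}

\section{Equivariant Floer homology in short action windows}
\label{sec:floer}

Let $M=(0,\infty)\times Y$ with $\omega=d(r\lambda)$, and let $M_0=[1/2,2]\times Y$. Fix $B>0$. In this section, a {\bf Hamiltonian\/} is a smooth function $H:M\to\R$ which equals $-B$ near $\{r\le1/2\}$ and equals $0$ near $\{r\ge2\}$. Our conventions are
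\[
\omega(X_H,\cdot)=-dH,\qquad\A_H(x)=\int x^*(r\lambda)-\int_0^1H(x(t))\,dt.
\]
Fix a free homotopy class $\alpha$ and an interval $I=(a_1,a_2)$. By an {\bf orbit\/} we mean a $1$-periodic orbit of $X_H$ in the class $\alpha$.

\begin{definition}
The Hamiltonian $H$ is {\bf regular\/} if no orbit has action $a_1$ or $a_2$, and if each orbit $x$ with action in $I$ has the following form. A neighborhood of $x$ is symplectomorphic to an open set in some symplectization, in such a way that $H=h(r)$ with $h'>0$ and $h''<0$, and $x$ lies over a nondegenerate Reeb orbit $\gamma_x$.
\end{definition}

For regular $H$, the orbits with action in $I$ form finitely many Morse-Bott circles.

\begin{proposition}
\label{prop:floer}
There is a constant $\hbar>0$, depending only on $(Y,\lambda)$, such that the following holds whenever $a_2-a_1<\hbar$. Each regular $H$ has an associated finite dimensional $\Z/2$-graded vector space $HF(H)$ over $\Q$. Each pair of regular Hamiltonians $H_0\le H_1$ has an associated graded map $HF(H_0)\to HF(H_1)$. Moreover:
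\begin{description}
\item{(a)} If $H_0\le H_1\le H_2$, then the three maps form a commutative triangle.
\item{(b)} If $H_0$ and $H_1$ are joined by a nondecreasing smooth path of regular Hamiltonians, then the map is an isomorphism.
\item{(c)} The Euler characteristic of $HF(H)$ is the sum of $\sgn(\gamma_x)$ over the circles of orbits $x$ with action in $I$ for which $\gamma_x$ is good.
\end{description}
\end{proposition}

In the completion of a Liouville domain, these are standard properties of filtered $S^1$-equivariant Floer homology, for windows of any length; see \cite[\S2]{bo}, \cite[\S\S5--6]{gh}, \cite[\S2]{gg}. We use the same construction, with its usual transversality, gluing, and orientation theory. What must be added is a reason why trajectories do not escape to $r=0$. Restricting the energy to obtain such control is a familiar idea; see \cite{chekanov,usher}, and \cite{groman} for a related localization at a contact type boundary.

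\begin{proof}
{\em Step 1.\/} We recall the equations and set up the energy bound.

Fix a compatible almost complex structure $J_0$ on $M$ and an integer $m\ge0$. Lift the standard Morse function on $\C P^m$ to $S^{2m+1}$. Choose generic $S^1$-invariant families $H_{t,z}$ and $J_{t,z}$, for $t\in S^1$ and $z\in S^{2m+1}$, as in \cite[\S5.3]{gh}. Here $H_{t,z}$ is a small perturbation of $H$ which, over the critical circles in $S^{2m+1}$, makes the orbits with action in $I$ nondegenerate. We require $H_{t,z}=H$ and $J_{t,z}=J_0$ outside $M_0$. This suffices for transversality, since every trajectory below is asymptotic to orbits in the interior of $M_0$.

The generators are the $S^1$-orbits of pairs $(z,x)$, where $z$ is a critical point and $x$ is an orbit of $H_{t,z}$ with action in $I$. The differential counts pairs consisting of a gradient flow line $z(s)$ and a cylinder $u:\R\times S^1\to M$ with
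\begin{equation}
\label{eqn:floer}
\partial_su+J_{t,z(s)}\big(\partial_tu-X_{H_{t,z(s)}}(u)\big)=0.
\end{equation}
Continuation maps and chain homotopies count solutions of the same equation with $s$-dependent data, subject to the same conditions outside $M_0$.

For the differential, and for homotopies along which the Hamiltonian increases from input to output, the energy identity gives
\begin{equation}
\label{eqn:energy}
E(u)=\int|\partial_su|^2\le\A(x_{\op{in}})-\A(x_{\op{out}})+\delta.
\end{equation}
The error $\delta$ comes from the perturbations. The corresponding inequality holds on every subcylinder. In each argument below, the unperturbed Hamiltonians at the ends of trajectories range over a compact family of regular Hamiltonians. Their actions thus stay some distance $\delta_0>0$ away from $a_1$ and $a_2$. For fixed $m$, we take the perturbations small enough that $\delta$ and the changes in action are less than $\delta_0/10$. Then every trajectory between generators has $E(u)<a_2-a_1$.

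{\em Step 2.\/} We choose $\hbar$ and prove compactness.

Using the metric determined by $J_0$, choose a radius such that the balls of this radius centered on $\{1/4,4\}\times Y$ are relatively compact and disjoint from $M_0$. By the monotonicity lemma \cite{sikorav}, there is $\hbar>0$ such that a nonconstant proper $J_0$-holomorphic curve in any of these balls, passing through the center, has area at least $\hbar$.

Suppose that a trajectory between generators leaves $(1/4,4)\times Y$. Then it passes through one of the centers. Outside $M_0$, equation \eqref{eqn:floer} says that $u$ is $J_0$-holomorphic. Both ends of $u$ converge to orbits in $M_0$, so the part of $u$ in the ball is proper and nonconstant. Thus $E(u)\ge\hbar$, contradicting Step 1.

So all trajectories stay in a fixed compact set. There is no bubbling, since $\omega$ is exact. By \eqref{eqn:energy}, any orbit at which a sequence of trajectories breaks has action within $\delta$ of $I$, hence in $I$. Such an orbit is nondegenerate and gives a generator. In particular, the degenerate orbits with action outside $I$ play no role.

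The moduli spaces therefore have their usual compactifications. It follows as usual that the differential has square zero, and that continuation maps are chain maps which, up to chain homotopy, are independent of choices and compatible with composition. The same applies to changes of the small perturbation. We define $HF(H)$ to be the direct limit over $m$ of the homology groups. This proves (a).

{\em Step 3.\/} We prove (b), by the argument of \cite[\S4]{bps}. Choose $\delta_0$ for the whole path. By (a), we can subdivide the path and assume that $\sup|H_1-H_0|<\delta_0/10$. The linear homotopy from $H_1$ back to $H_0$ satisfies \eqref{eqn:energy} with an additional error of at most $\sup|H_1-H_0|$. So do the two concatenated homotopies, and their linear interpolations to the constant homotopies. Step 2 applies to all of these, and shows that the reverse homotopy induces an inverse map.

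{\em Step 4.\/} We prove (c). Filter by the finitely many action values of $H$ in $I$. For small perturbations, trajectories between generators coming from the same action value have small energy, and stay near a single circle of orbits. So the homology of each graded piece is a direct sum of local equivariant Floer homology groups.

In the limit over $m$, the local group of a circle is $\Q$ if $\gamma_x$ is good, and $0$ if $\gamma_x$ is bad; see \cite[\S6.4]{gh} and \cite[\S2.3]{gg}. The degree is the Conley-Zehnder index of $\gamma_x$ plus a constant. This computation is usually stated for $h''>0$. The sign of $h''$ affects only the summand of the linearized operator on the trivial bundle spanned by $\partial_r$ and the Reeb vector field. Changing it shifts the degree by one, and does not change the action of the stabilizer of $x$ on orientations.

The parity of the Conley-Zehnder index is given by $\sgn(\gamma_x)$, up to a shift depending only on $n$. We normalize the grading to absorb the constants. The long exact sequences of the filtration pass to the direct limit, and give finite dimensionality and (c).
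\end{proof}

\section{Invariance of the zeta function}
\label{sec:invariance}

Let $\phi:U\to U'$ be an equivalence of ends. We use primes for objects associated with $(Y',\lambda')$. Fix a free homotopy class $\alpha$ in $Y$, and write $\alpha'=\phi_*\alpha$.

\begin{lemma}
\label{lem:window}
Let $a_1<a_2<a_1+\hbar$, and put $a_i'=a_i+c(\alpha)$. Suppose that $a_i\notin\Spec(\lambda)$ and $a_i'\notin\Spec(\lambda')$ for $i=1,2$. If $\alpha$ contains a constant loop, suppose also that $a_1>0$. Then
\[
G(\alpha,a_2)-G(\alpha,a_1)=G'(\alpha',a_2')-G'(\alpha',a_1').
\]
\end{lemma}

\begin{proof}
All Floer homology will be taken in the symplectization $M$ of $Y$, in the window $I=(a_1,a_2)$. Choose $B>2\max(a_2,a_2',0)$. Choose $\eta\in(0,1/2)$ so small that the closed interval between $a_i$ and $a_i/(1-\eta)$ is disjoint from $\Spec(\lambda)$ for $i=1,2$, and likewise for $a_i'$ and $\lambda'$. We also require that $(1-\eta,1)\times Y'\subset U'$, and that its preimage lies in a collar $(1-\eta_0,1)\times Y\subset U$ with $\eta_0<1/2$.

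{\em Step 1.\/} We construct Hamiltonians whose orbits in the window correspond to Reeb orbits of $\lambda$.

Fix a smooth function $\beta:\R\to[-1,0]$ which equals $-1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$, and which satisfies $\beta'>0$ on $(0,1)$, $\beta(1/2)=-1/2$, and $\beta''<0$ on $[1/2,1)$. For $1-\eta<u<v<1$, define
\[
h_{u,v}(r)=B\,\beta\left(\frac{r-u}{v-u}\right).
\]
This is a nonincreasing function of $u$ and of $v$.

Write $h=h_{u,v}$ and $w=(u+v)/2$. The constant orbits of $h(r)$ have action $0$ or $B$. A nonconstant orbit at level $r$ lies over a Reeb orbit of period $T=h'(r)$, and has action $rT-h(r)$. If $r\le w$, this action is at least $B/2>a_2$. If $r>w$, then concavity gives $0\le-h(r)\le T(v-r)$, so
\[
(1-\eta)T<rT-h(r)<T.
\]
Concavity also shows that $h'$ maps $(w,v)$ bijectively onto $(0,h'(w))$, and that $h'(w)\ge B/(v-u)>B$. So each Reeb orbit of period less than $B$ occurs at exactly one level in $(w,v)$.

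By the choice of $\eta$ and $B$, no orbit has action $a_1$ or $a_2$, and the circles of orbits with action in $I$ correspond bijectively to the Reeb orbits in the class $\alpha$ with period in $I$. All of them lie where $h''<0$.

{\em Step 2.\/} We do the same for $\lambda'$. Given $1-\eta<u'<v'<1$, define $H'$ on $M$ to be $h_{u',v'}(r'\circ\phi)$ on $U$, to be $0$ on $\{r\ge1\}$, and to be $-B$ elsewhere. By the definition of an equivalence of ends, $H'$ vanishes near $\{r=1\}$, and $\phi^{-1}\{r'\ge u'\}$ is closed in $\{r<1\}$. So $H'$ is smooth.

A loop $x$ in the collar has class $\alpha$ if and only if $\phi\circ x$ has class $\alpha'$, and in that case
\[
\int x^*(r\lambda)=\int(\phi\circ x)^*(r'\lambda')-c(\alpha).
\]
So Step 1, applied to $\lambda'$, shows that no orbit of $H'$ has action $a_1$ or $a_2$. It also shows that the circles of orbits with action in $I$ correspond to the Reeb orbits of $\lambda'$ in the class $\alpha'$ with period in $(a_1',a_2')$.

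{\em Step 3.\/} We interleave the two families. Choose successively the pairs $(u_1,v_1)$, $(u_1',v_1')$, $(u_2,v_2)$, $(u_2',v_2')$, each much closer to $1$ than the previous one, so that
\begin{gather*}
\phi^{-1}\{r'\ge u_1'\}\subset\{r>v_1\},\qquad\{u_2\le r<1\}\subset\phi^{-1}\{r'>v_1'\},\\
\phi^{-1}\{r'\ge u_2'\}\subset\{r>v_2\},
\end{gather*}
with room to spare. Let $H_1,H_1',H_2,H_2'$ be the corresponding Hamiltonians. Wherever one of them is greater than $-B$, its predecessor is zero. Hence
\begin{equation}
\label{eqn:order}
H_2'\le H_2\le H_1'\le H_1.
\end{equation}
Linear interpolation of $(u,v)$ gives a nondecreasing path from $H_2$ to $H_1$ in the family of Step 1. Likewise there is a nondecreasing path from $H_2'$ to $H_1'$ in the family of Step 2.

Now choose $C^\infty$-small functions $g$ on $Y$ and $g'$ on $Y'$ such that $e^g\lambda$ and $e^{g'}\lambda'$ are nondegenerate. In the four Hamiltonians and the two paths, replace $r$ by $re^{-g}$ and $r'$ by $r'e^{-g'}$. Since $r\lambda=(re^{-g})(e^g\lambda)$, these are the symplectization coordinates of the new contact forms. For $g$ and $g'$ sufficiently small, the inequalities \eqref{eqn:order}, the conditions on the spectra, and the numbers $G(\alpha,a_i)$ and $G'(\alpha',a_i')$ are unchanged. By Steps 1 and 2, both paths now consist of regular Hamiltonians.

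Proposition~\ref{prop:floer} gives maps
\[
HF(H_2')\longrightarrow HF(H_2)\longrightarrow HF(H_1')\longrightarrow HF(H_1).
\]
By parts (a) and (b) of that proposition, both compositions of two consecutive maps are isomorphisms. So the middle map is surjective and injective. By part (c) and Lemma~\ref{lem:counts}, the Euler characteristics of $HF(H_2)$ and $HF(H_1')$ are the two sides of the desired equation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.]
The function $G'(\alpha',a+c(\alpha))-G(\alpha,a)$ is defined for $a$ outside a closed set of measure zero. If $\alpha$ contains no constant loop, then this function is constant by Lemma~\ref{lem:window}, and it vanishes for $a\ll0$. If $\alpha$ contains a constant loop, then $c(\alpha)=0$, the function is constant on $(0,\infty)$, and it vanishes for $a$ below the smallest actions. Thus in all cases
\[
G'(\phi_*\alpha,a+c(\alpha))=G(\alpha,a)\quad\text{for almost every $a$.}
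\]
Since $\phi_*$ is a bijection commuting with iteration, and $c(\beta^k)=kc(\beta)$, this relation is preserved by each $\Psi_k$. By \eqref{eqn:inversion}, it holds also for $Q$ and $F$:
\begin{equation}
\label{eqn:Finv}
Q'(\phi_*\alpha,a+c(\alpha))=Q(\alpha,a),\qquad F'(\phi_*\alpha,a+c(\alpha))=F(\alpha,a)
\end{equation}
for almost every $a$. Summing over the classes $\alpha$ with $[\alpha]=\Gamma$ and differentiating, we get $\ell'_{\phi_*\Gamma}=t^{c(\Gamma)}\ell_\Gamma$. As $c$ is additive, the theorem follows from \eqref{eqn:def}.
\end{proof}

\begin{remark}
Equation \eqref{eqn:Finv} is stronger than Theorem~\ref{thm:main}, since it distinguishes free homotopy classes. Also, suppose that $\lambda$ and $\lambda'$ are nondegenerate. Then we can take $g=g'=0$, and a window around a single action $a$. The filtration in Step 4 of the proof of Proposition~\ref{prop:floer} has just one level. Hence, for each sign separately, $\lambda$ has as many good orbits of class $\alpha$ and action $a$ as $\lambda'$ has of class $\phi_*\alpha$ and action $a+c(\alpha)$. This is a version of the theorem of \cite{cfhw} for arbitrary fillings and arbitrary classes.
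\end{remark}

\section{Computations}
\label{sec:computations}

The boundary of a star-shaped domain in $\C^n$ with $n\ge2$ is simply connected, so we drop $\alpha$ from the notation.

\begin{proof}[Proof of Proposition~\ref{prop:hopf}.]
Let $\xi$ generate the Hopf action on $Y=\partial X_f$, with period $1$. Then $\lambda(\xi)=e^f$ and $d\lambda(\xi,\cdot)=-d(e^f)$. The Reeb vector field $R$ is invariant, and so descends to a vector field $\overline R$ on $\C P^{n-1}$. By these identities, $\overline R$ is tangent to the level sets of $f$ and vanishes exactly at the critical points. The fiber over a critical point $p$ is a Reeb orbit of action $e^{f(p)}$. So if $a\notin\Spec(\lambda)$, then $a/k$ is a regular value of $e^f$ for every $k\ge1$. We claim that for such $a$,
\begin{equation}
\label{eqn:hopf}
F(a)=\sum_{k\ge1}\frac1k\chi_f(a/k).
\end{equation}

By Proposition~\ref{prop:fuller}, we can compute $F(a)$ using any vector field close to $R$, Reeb or not. Let $\overline w$ be a Kupka-Smale vector field close to $\overline R$, and lift it to an invariant vector field $w$ close to $R$. Over each of the countably many nonconstant closed orbits of $\overline w$, the return map of $w$ rotates the Hopf fiber. After adding a generic small multiple of $\xi$ to $w$, all of these rotations are irrational.

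The closed orbits of $w$ are now just the covers of the fibers over the zeros $p$ of $\overline w$. The fiber over $p$ has period $T_p$ close to $e^{f(p)}$. Its $k$-fold cover has return map $\exp(kT_pD\overline w(p))$. Since $p$ is hyperbolic and the base has even dimension, this cover is nondegenerate, and its sign is the index $\op{ind}_p(\overline w)$. Thus
\[
F(a)=\sum_{k\ge1}\frac1k\sum_{p\,:\,kT_p<a}\op{ind}_p(\overline w).
\]
The vector field $\overline R$ is nonzero and tangent along the level set $\{e^f=a/k\}$. So for a small perturbation, the inner sum runs over the zeros of $\overline w$ in $\{e^f\le a/k\}$, and $\overline w$ is nowhere an inward normal on the boundary of this set. By the Poincar\'e-Hopf theorem, the inner sum is $\chi_f(a/k)$. This proves \eqref{eqn:hopf}.

By \eqref{eqn:QG}, it follows that
\begin{equation}
\label{eqn:Qchi}
Q=\chi_f\quad\text{almost everywhere.}
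\end{equation}
In particular, $\chi_f$ is locally integrable, because $F$ is. The formula for $\zeta(X_f)$ follows from \eqref{eqn:def} and \eqref{eqn:hopf}.

A toric domain is $X_f$ for a function $f$ invariant under the standard torus action on $\C P^{n-1}$. The Euler characteristic of a regular sublevel set equals the number of fixed points in it, so $\chi_f(a)=\#\{i\mid a_i<a\}$. Hence $\zeta=\exp\sum_{i,k}t^{ka_i}/k=\prod_i(1-t^{a_i})^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wild}.]
In a bounded part of an affine chart of $\C P^{n-1}$, choose disjoint balls with radii proportional to $j^{-2}$ for $j\ge1$. Let $\beta_j$ be rescaled copies, supported in these balls, of a radially decreasing bump function with maximum $1$. Choose positive numbers $1/2>\delta_1>\delta_2>\cdots$ that decay faster than every power of $j$, and define $f$ by
\[
e^f=1-\sum_j\delta_j\beta_j.
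\]
Then $f$ is smooth. Multiplying all $\delta_j$ by a small constant makes $f$ as $C^\infty$-small as we like.

For regular values $a<1$, the set $\{e^f\le a\}$ consists of one ball for each $j$ with $1-\delta_j<a$. Since $e^f>1/2$, Proposition~\ref{prop:hopf} gives
\[
\zeta(X_f)\big|_{(0,1)}=\sum_jt^{1-\delta_j}.
\]
This has infinite mass. So $\zeta(X_f)$ is not a measure, its primitive is unbounded near $1$, and $X_f$ is not dynamically tame by Theorem~\ref{thm:existence}(c).

Given $\varpi$, choose $\delta_j$ so that $\varpi(\delta_j)=c_0/j$ for a small constant $c_0>0$. The hypothesis on $\varpi$ implies that $\delta_j$ decays faster than every power of $j$. Consider the functions $\max(\varpi(1-a)-c_0/k,0)$ on $(0,1)$, multiplied by a fixed cutoff near $a=0$ and slightly smoothed. They are uniformly bounded, and have modulus of continuity $C\varpi$ with $C$ independent of $k$. Their pairings with $\zeta(X_f)$ are arbitrarily close to $c_0\sum_{j\le k}(1/j-1/k)$, which tends to infinity with $k$.
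\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}.]
A $C^\infty$-generic star-shaped domain $X\subset\R^4$ has the following properties:
\begin{description}
\item{(i)} $\partial X$ is nondegenerate.
\item{(ii)} The ratio of the actions of two distinct simple Reeb orbits is never $1$ or $2$.
\item{(iii)} There are infinitely many simple Reeb orbits.
\end{description}
Properties (i) and (ii) are open and dense when restricted to orbits below a fixed action. For (ii), density follows by rescaling the contact form by independent constants near the finitely many simple orbits involved. Property (iii) follows from Irie's theorem \cite{irie} that for a generic rescaling of a contact form on a closed three-manifold, the union of the Reeb orbits is dense.

By Lemma~\ref{lem:counts} and (ii), the function $Q$ for $\partial X$ jumps at the action of every simple orbit. By (i) and (iii), these actions form an unbounded discrete set. On the other hand, by \eqref{eqn:Qchi}, the function $Q$ for $\partial X_f$ is almost everywhere equal to $2$ for $a>\max e^f$. If the interiors were symplectomorphic, the two functions would agree almost everywhere by \eqref{eqn:Finv}, which is impossible. The last assertion holds because domains $C^2$-close to a ball are convex.
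\end{proof}

\end{document}
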